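\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\GG{{\mathbb G}}
\def\AA{{\mathcal A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On Bousfield--Kan good spaces and homology growth in $p$-coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected complex of finite type and $G$ the pro-$p$ completion of $\pi_1X$. We show that $\ZZ/p$-goodness of $X$ restricts the growth of homology in the $p$-coverings of $X$. If $G$ has finite rank, then $X$ is good if and only if $G$ is cohomologically discrete and the higher homotopy groups of the completion are finitely generated over $\ZZ_p$. A good finite $2$-complex with infinite $G$ has aspherical completion. If $\chi(X)\leq 0$, or if the subgroup growth of $G$ is $\exp(n^{o(1)})$, then a finite $2$-complex is good exactly when $G$ is finite, or $\chi(X)=0$ and $G$ is solvable of finite rank. Under the same growth condition a good closed orientable manifold of dimension at most five has $G$ of finite rank.
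\end{abstract}
\maketitle

\section*{Introduction}

We fix a prime $p$ and put $k=\ZZ/p$. Homology is taken with coefficients in $k$. The letter $X$ stands for a connected CW-complex with finite skeleta, $\hat X$ for its Bousfield--Kan $\ZZ/p$-completion \cite{BK}, and $G=\pi_1\hat X$ for the pro-$p$ completion of $\pi_1X$. The space $X$ is {\bf good} if $H_*(X)\to H_*(\hat X)$ is an isomorphism, and {\bf bad} otherwise. The good spaces are those whose $\ZZ/p$-localization is given by the completion. The corresponding notion for groups is the following: a pro-$p$ group is {\bf cohomologically discrete} if its continuous and discrete cohomology with coefficients in $k$ agree in all degrees (cf.\ \cite{Ivanov}). Mislin asked which pro-$p$ groups have this property \cite[Question 1]{FKRS}.

Bousfield proved that polycyclic-by-finite spaces are good and that $S^1\vee S^n$ is bad \cite{Bousfield92}. Poly-procyclic pro-$p$ groups are cohomologically discrete by a theorem of Mislin \cite[\S2]{FKRS}, and so are the completions of solvable groups of finite Pr\"ufer rank by a theorem of Ivanov \cite{Ivanov}. On the other side, Ivanov and Mikhailov solved Bousfield's problem on the second homology by showing that it is uncountable for completions of non-cyclic free groups \cite{IM18,IM19}. The higher homology of these completions was determined in \cite{IIKM}, and rational completions of wedges were studied in \cite{Golub}. So the known bad finite complexes come essentially from wedges, and the following problem remains.

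\medskip
{\bf Problem:} {\it Which finite complexes are good?}
\medskip

The positive results above suggest that a good space should be of finite rank from the $p$-adic point of view. Our aim is to prove statements of this converse kind. Recall that a pro-$p$ group has finite rank if and only if it is $p$-adic analytic \cite{DDMS}.

\medskip
{\bf Theorem A.} {\it Let $G$ have finite rank. Then $X$ is good if and only if $G$ is cohomologically discrete and $\pi_n\hat X$ is a finitely generated $\ZZ_p$-module for every $n\geq 2$.}
\medskip

This is Theorem \ref{th_rank}. It implies, for instance, that the classifying space of the congruence subgroup of level $p>2$ in ${\rm SL}_n(\ZZ)$, $n\geq 3$, is bad (Corollary \ref{cor_congruence}).

Write $d(H)$ for the minimal number of topological generators of $H$. We say that $G$ has {\bf slow growth} if $d(H)\leq |G:H|^{o(1)}$ as $H$ runs over all open subgroups. Equivalently, $G$ has at most $\exp(n^{o(1)})$ open subgroups of index $n$. Groups of finite rank have slow growth, and so do the congruence subgroups of ${\rm SL}_n(k[[t]])$, $n\geq3$ \cite[Ch.~4]{LS}.

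\medskip
{\bf Theorem B.} {\it Let $X$ be a finite $2$-complex. If $G$ is finite, $X$ is good. Let $G$ be infinite.
\begin{enumerate}
\item If $X$ is good, then $\hat X$ is aspherical, ${\rm cd}\,G\leq 2$ and $\chi(X)\geq 0$.
\item Assume that $\chi(X)\leq 0$ or that $G$ has slow growth. Then $X$ is good if and only if $\chi(X)=0$ and $G$ is solvable of finite rank.
\end{enumerate}}

\medskip
{\bf Theorem C.} {\it Let $X$ be a good closed orientable manifold of dimension $n\leq 5$. Assume that $n\leq 3$, or that $n=4$ and $\chi(X)\leq 0$, or that $G$ has slow growth. Then $G$ has finite rank and all $\pi_i\hat X$, $i\geq2$, are finitely generated over $\ZZ_p$. Moreover, a closed orientable $3$-manifold is good if and only if $G$ has finite rank and is cohomologically discrete.}
\medskip

These are Theorems \ref{th_two} and \ref{th_manifold}; a version for Mislin's question is Corollary \ref{cor_groups}. They rest on the following estimate (Theorem \ref{th_growth}), in which $X_V$ is the covering that corresponds to an open normal subgroup $V\leq G$ of index $m$.

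\medskip
{\bf Theorem D.} {\it If $X$ is good, then $\dim H_1(X_V)\leq m^{o(1)}$. If in addition $G$ has slow growth, then $\dim H_2(X_V)\leq m^{o(1)}$.}
\medskip

We do not solve the Problem in full. In dimension two one case is left: $\chi(X)>0$, ${\rm cd}\,G=2$, and $G$ is not of slow growth although its open \emph{normal} subgroups need only $m^{o(1)}$ generators. For $G$ of infinite rank we have no analogue of Theorem D in degrees above two. Nor do we decide whether a non-solvable group of finite rank is cohomologically discrete, which is a $p$-adic analogue of Milnor's conjecture \cite{Milnor}.

The idea of the proof is as follows. The space $\hat X$ has a model with compact sets of simplices. If its homology is countable, then on a set of simplices of positive measure there is a chain homotopy of one fixed finite shape. Fixing the image of this shape in $G/V$ leaves a set $S$ of measure at least $m^{-C}$. Tensor products of homology classes carried by $S$ must vanish in the $G/V$-coinvariants. But $S$ is so large that it carries nearly all of the homology, and a large module has large coinvariants in its tensor powers.

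The passage from countability to uniformity is related to the Baire category argument of \cite{IM18}. Lemma \ref{lem_box} is the usual Cauchy--Schwarz count of boxes, and Lemma \ref{lem_two} uses the multiplicity of an eigenvalue in the manner of Gowers \cite{Gowers}. Lemma \ref{lem_gap} is a consequence of the inequality of Carlsson and Allday--Puppe \cite{Carlsson,AP,ABIM}; for related bounds on the first homology see \cite{Lackenby}.

Section \ref{s_lemmas} contains two algebraic lemmas. In Section \ref{s_simplicial} we describe the compact model and construct the chain homotopy. Section \ref{s_tensor} proves the vanishing of tensor products, and Section \ref{s_dense} estimates the homology carried by $S$. In Section \ref{s_good} we deduce the theorems.

\section{Lemmas about modules over $p$-groups}\label{s_lemmas}

\begin{Lemma}\label{lem_coinv}
Let $Q$ be a $p$-group of order $m$, let $B$ be a finite $k[Q]$-module, $n\geq 1$ and $\kappa\geq 2$. Codimensions are taken in $B$. Suppose that every submodule $A\subseteq B$ contains a subspace $A^\flat$ with $\codim A^\flat\leq \kappa(1+\codim A)$, and that
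$$A_1^\flat\otimes\dots\otimes A_s^\flat\longrightarrow (A_1\otimes\dots\otimes A_s)_Q$$
is zero for all $1\leq s\leq n$ and all submodules $A_1,\dots,A_s$. Then $\dim B\leq m^{1/n}\kappa^{c}$, where $c$ depends only on $n$.
\end{Lemma}
\begin{proof}
We show by induction on $s\leq n$ that, if all $\codim A_t\leq\kappa^e$, then $\dim(A_1\otimes\dots\otimes A_s)_Q$ is at most a power of $\kappa$ whose exponent depends only on $s$ and $e$. For $s=0$ the dimension is $1$.

Put $D_t=A_t^\flat$. Adding translates one at a time, we find $q_1,\dots,q_r\in Q$ with $r\leq 1+\codim D_1$ such that $\sum q_iD_1$ is a submodule. Replace $D_1$ by this sum and every other $D_t$ by $\bigcap_i q_iD_t$. The new product $\bigotimes D_t$ still vanishes in the coinvariants. Do the same for $t=2,\dots,s$. Now all $D_t\subseteq A_t$ are submodules, and their codimensions are bounded by a power of $\kappa$.

The coinvariants of $\bigotimes A_t$ coincide with those of $\bigotimes A_t/\bigotimes D_t$. This module has a filtration with the factors
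$$D_1\otimes\dots\otimes D_{t-1}\otimes (A_t/D_t)\otimes A_{t+1}\otimes\dots\otimes A_s .$$
Each $A_t/D_t$ has at most $\codim D_t$ composition factors, all trivial. Since coinvariants are right exact, the induction hypothesis proves the claim. Finally, $(\dim B)^n\leq m\dim (B^{\otimes n})_Q$ by Nakayama's lemma.
\end{proof}

\begin{Lemma}\label{lem_gap}
Let $G$ be a finitely generated pro-$p$ group of infinite rank, and $P$ a bounded complex of finitely generated free $k[[G]]$-modules with $H_*(P_G)\neq 0$. Then there are $\varepsilon>0$ and open normal subgroups $V$ of arbitrarily large index such that $\dim H_*(P_V)\geq |G:V|^\varepsilon$.
\end{Lemma}
\begin{proof}
Let $G_a$ be the Zassenhaus filtration and $\ell(a)=\log_p|G:G_a|$. The rank is infinite, so $G_a\neq G_{a+1}$ for all $a$ \cite[Th.~11.4]{DDMS} and $\ell(a)\geq a-1$. Hence $\ell(2a)\geq\frac32\ell(a)$ for infinitely many $a$. For such $a$ put $V=G_{2a}$. The group $G_a/V$ is elementary abelian of rank $r\geq \ell(2a)/3$, and $P_V$ is a finite free complex with non-zero homology over
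$$R=k[G_a/V]=k[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p).$$
The Loewy lengths of the homology modules of such a complex add up to at least $r+1$ \cite[Th.~3]{ABIM}. So, if $P$ has $d$ non-zero terms, some homology class $v$ is not annihilated by the $w$th power of the maximal ideal, where $w\geq r/d-1$. The graded algebra associated with $R/{\rm Ann}(v)$ is non-zero in degree $w$. It has a basis of monomials closed under division. A basis monomial of degree $w$ involves at least $w/(p-1)$ variables, so $\dim Rv\geq 2^{w/(p-1)}$.
\end{proof}

\section{Simplicial pro-$p$ groups}\label{s_simplicial}

\subsection{The compact model}
Let $\GG$ be a simplicial pro-$p$ group with second countable terms and $G=\pi_0\GG$. Define a simplicial group $E$ by $E_r=\GG_r^{r+1}$ and $\alpha^*(g_0,\dots,g_r)=(\alpha^*g_{\alpha(0)},\dots,\alpha^*g_{\alpha(r')})$ for $\alpha\colon[r']\to[r]$. It is contractible and contains $\GG$ diagonally, so $Y=\GG\backslash E$ is a classifying space of $\GG$. Let $\nu\colon E_r\to G$ send $(g_0,\dots,g_r)$ to the component $\bar g_0$ of $g_0$. The edge $(g_0,g_1)$ of $Y$ has the class $\bar g_0^{-1}\bar g_1\in G=\pi_1Y$.

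For an open normal subgroup $V\leq G$ we always write $Q=G/V$ and $m=|Q|$. Let $\GG_V$ be the preimage of $V$. Then $Y_V=\GG_V\backslash E$ is a principal $Q$-covering of $Y$. Its vertices are the elements of $Q$, and we call the initial vertex of a simplex its {\bf label}.

For a profinite set $Z=\varprojlim Z_\alpha$ put $k[[Z]]=\varprojlim k[Z_\alpha]$; this space contains $k[Z]$. The {\bf continuous homology} $\hat H_*$ of a simplicial profinite set is the homology of the complex obtained by applying $k[[-]]$. It is dual to the continuous cohomology. The symbol $H_*$ is kept for ordinary homology. We put
$$b_j(V)=\dim \hat H_j(Y_V),$$
and denote by $\Hur_j(V)\subseteq\hat H_j(Y_V)$ the image of $\pi_jY_V$. The group $\GG$ is an inverse limit of a sequence of simplicial groups with finite terms, and inverse limits of finite groups are exact. Therefore the Hurewicz theorem, the Hopf exact sequence and the Serre spectral sequence hold for continuous homology. Our basic assumption is
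\begin{equation}\tag{$*$}
\text{$\hat H_j(Y)$ is finite and $H_j(Y)$ is countable for all $j$.}
\end{equation}
The module $k[Q]$ has trivial composition factors, so $(*)$ passes to $\GG_V$. There are two examples.

Given $X$, choose a reduced simplicial set with finite terms that models it, and let $\GG$ be the termwise pro-$p$ completion of its Kan loop group. Then $Y\simeq\hat X$ \cite[IV.4.1]{BK}. The homology of a finitely generated free group equals the continuous homology of its pro-$p$ completion, and hence $\hat H_*(Y_V)=H_*(X_V)$. So $X$ is good if and only if $H_*(Y)\to\hat H_*(Y)$ is an isomorphism, and then $(*)$ holds.

If $G$ is finitely generated and cohomologically discrete, let $\GG=G$ be constant. The dual of $H_j(G)$ is the continuous cohomology, which is countable. So $H_j(G)$ is finite and $(*)$ holds.

\subsection{Random simplices}
For a finite simplicial set $L$ the group $\Hom(L,E)$ is compact, and a {\bf random} map $L\to E$ is one distributed by the Haar measure. For $L'\subseteq L$ the restriction $\Hom(L,E)\to\Hom(L',E)$ is onto, because $E$ is a contractible Kan complex. Consequently the restriction of a random map is random. Also, its restrictions to subcomplexes that pairwise meet in $L'$ are conditionally independent given the restriction to $L'$. We give $Y_N$ and $(Y_V)_N$ the images of the Haar measure of $E_N$.

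Let $S\subseteq (Y_V)_N$ be closed and let $\iota$ be the top simplex of $\Delta^N$. A map $x\colon\Delta^r\times\Delta^N\to Y_V$ is {\bf admissible} if $x(a,\iota)\in S$ for all $a\in(\Delta^r)_N$. A map to $E$ is admissible if its projection to $Y_V$ is. Admissible maps to $Y_V$ are the $r$-simplices of a simplicial profinite set $\AA(S)$. Restriction to $\Delta^r\times\{0\}$ defines $\ev\colon\AA(S)\to Y_V$, and we put
$$D_j(S)={\rm Im}\bigl(\ev_*\colon\hat H_j(\AA(S))\to\hat H_j(Y_V)\bigr).$$
This is the homology carried by $S$.

\begin{Lemma}\label{lem_box}
If $S$ has measure $\delta$, a random map $\Delta^r\times\Delta^N\to E$ is admissible with probability at least $\delta^{(r+1)^{N+1}}$.
\end{Lemma}
\begin{proof}
Embed $\Delta^r\times\Delta^N$ in the simplex on the vertex set $[r]\times[N]$, ordered by the second coordinate and then by the first. For $0\leq i\leq N+1$ let $J_i$ be the union of the faces $\{(a_0,0),\dots,(a_N,N)\}$ with $a_t=0$ for $t\geq i$. Let $P_i$ be the probability that a random map sends all these faces to the preimage of $S$. Then $P_0=\delta$. The complex $J_{i+1}$ consists of $r+1$ copies of $J_i$, glued along the subcomplex spanned by the vertices with second coordinate different from $i$. Conditional independence and Jensen's inequality give $P_{i+1}\geq P_i^{r+1}$. The event that defines $P_{N+1}$ implies admissibility.
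\end{proof}

\subsection{A chain homotopy of fixed shape}
Below $F$ runs over the faces of $\Delta^N$, and $\sigma|F$ is the corresponding face of an $N$-simplex $\sigma$.

\begin{Lemma}\label{lem_shape}
Assume $(*)$ and fix $N$. There is a finite semi-simplicial set $\Gamma$ with an $N$-simplex $e$, subcomplexes $\Gamma_F,\Gamma_\varnothing$ and chains $h_F\in k[\Gamma_F]$, $\pi_F\in k[\Gamma_\varnothing]$ such that
\begin{equation}\label{eq_shape}
e|F=\partial h_F+\sum_i(-1)^ih_{d_iF}+\pi_F\qquad(\dim F\geq 1).
\end{equation}
Moreover, there are a closed set $Z\subseteq Y_N$ of positive measure and maps $\rho_\sigma\colon\Gamma\to Y$, continuous in $\sigma\in Z$, such that $\rho_\sigma(e)=\sigma$, the restriction $\rho_\sigma|\Gamma_F$ depends only on $\sigma|F$, and $\rho_\sigma|\Gamma_\varnothing$ does not depend on $\sigma$.
\end{Lemma}
\begin{proof}
Choose cycles that represent a basis of $H_*(Y)$. Their span $\Pi$ is countable. By induction on the degree we construct linear maps $h\colon k[Y_r]\to k[Y_{r+1}]$ and $\pi\colon k[Y_r]\to\Pi$ with $1=\partial h+h\partial+\pi$, such that $\pi(\sigma)$ and the list of terms of $h(\sigma)$ are Borel functions of $\sigma\in Y_r$.

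The identity in degree $r-1$ shows that $\pi$ kills boundaries and that $\sigma-h\partial\sigma$ is a cycle. Thus $\sigma-h\partial\sigma=\partial w+z$ with $z\in\Pi$ and $w$ a finite chain. For fixed $z$ and $l$, the lists of $l$ terms form a compact metrizable space, on which $w\mapsto\partial w+z\in k[[Y_r]]$ is continuous. This map has a Borel section over its closed image. Enumerate the pairs $(z,l)$, take the first one that works for $\sigma$, and use the section to define $h(\sigma)$. Put $\pi(\sigma)=z$.

For $\sigma\in Y_N$ list, in a fixed manner, the simplices $\sigma|F$, the terms of all $h(\sigma|F)$ and $\pi(\sigma|F)$, and all their faces. Record the lengths and coefficients of these chains, the cycles $\pi(\sigma|F)$, and which entries of the list coincide. There are countably many possible records, so one of them occurs on a Borel set of positive measure. This record defines $\Gamma$ and embeddings $\rho_\sigma$. Let $h_F,\pi_F$ be the chains that correspond to $h(\sigma|F),\pi(\sigma|F)$. Let $\Gamma_F$ be generated by the terms of $h_F$, and $\Gamma_\varnothing$ by the terms of all $\pi_F$. By Lusin's theorem $\sigma\mapsto\rho_\sigma$ is continuous on a closed subset $Z$ of positive measure.
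\end{proof}

\section{Vanishing of tensor products}\label{s_tensor}

\begin{Proposition}\label{prop_tensor}
Assume $(*)$ and fix $1\leq j\leq N$. There is a constant $C$ with the following property. For every proper open normal subgroup $V$ there is a closed set $S\subseteq(Y_V)_N$ of measure at least $m^{-C}$, consisting of simplices with label $1$, and every submodule $A$ of $B=\hat H_j(Y_V)$ contains a subspace $A^\flat\subseteq D_j(S)$ such that:
\begin{enumerate}
\item $\dim D_j(S)/A^\flat\leq C\bigl(\dim B/A+\sum_{i<j}b_i(V)\bigr)$;
\item $A_1^\flat\otimes\dots\otimes A_s^\flat\to(A_1\otimes\dots\otimes A_s)_Q$ is zero whenever $1\leq s\leq N/j$.
\end{enumerate}
\end{Proposition}
\begin{proof}
{\it Step 1: the set $S$.} Take $\Gamma$ and $Z$ from Lemma \ref{lem_shape}. They do not depend on $V$. Divide $Z$ into at most $m^{|\Gamma|}$ closed parts according to the classes in $Q$ of the images of the edges of $\Gamma$. Choose a part of the largest measure, and let $S$ consist of the lifts of its elements with label $1$. The measure of $S$ is at least $m^{-C}$.

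For all $\sigma\in S$ the pullback of $Y_V\to Y$ along $\rho_\sigma$ is the same covering $\tilde\Gamma$ of $\Gamma$. We get equivariant maps $\tilde\rho_\sigma\colon\tilde\Gamma\to Y_V$ that preserve labels. The lift $\tilde e$ of $e$ with label $1$ goes to $\sigma$. For $\theta\in k[[S]]$ define an equivariant chain map
$$g_\theta\colon k[\tilde\Gamma]\longrightarrow k[[Y_V]]$$
by letting $g_\theta(a)$ be the image of $\theta$ under $\sigma\mapsto\tilde\rho_\sigma(a)$. Write $\theta|F$ for the image of $\theta$ under $\sigma\mapsto\sigma|F$. If $\theta|F=0$, then $g_\theta$ vanishes over $\Gamma_F$, because the relevant maps factor continuously through $\sigma\mapsto\sigma|F$. If $\theta$ has augmentation zero, then $g_\theta$ vanishes over $\Gamma_\varnothing$.

\smallskip
{\it Step 2: from cycles to elements of $k[[S]]$.} Put $\AA=\AA(S)$. Every class in $\hat H_j(\AA)$ is represented by an element $z\in k[[\AA_j]]$ all of whose faces are zero. Let $\mathcal Z$ be the space of such $z$. Let $K$ be the simplicial vector space in which $K_r$ consists of the normalized $j$-cocycles on $\Delta^r$. Its normalized complex is $k$ in degree $j$. By the Dold--Kan correspondence, $z$ defines a simplicial map $f_z\colon K\to k[[\AA]]$ that sends $1\in K_j=k$ to $z$.

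For a face $F\colon[r]\to[N]$ define $\omega_F\colon\AA_r\to(Y_V)_r$ by $\omega_F(x)=x({\rm id},F)$. For the top face we get a map $\omega\colon\AA_N\to S$, and $\omega(x)|F=\omega_F(x|F)$. Put
$$\theta_z(u)=\omega_*f_z(u)\in k[[S]],\qquad u\in K_N .$$
This is bilinear in $z$ and $u$, and $\theta_z(u)|F=\omega_{F*}f_z(u|F)$. In particular, $u|F=0$ implies $\theta_z(u)|F=0$. Taking for $F$ a vertex, we see that $\theta_z(u)$ has augmentation zero.

If $\dim F=j$, then $\theta_z(u)|F=u(F)\,\omega_{F*}z$. All faces of $\omega_{F*}z$ vanish. It is the image of the cycle $(z,F)$ under the evaluation map $\AA\times\Delta^N\to Y_V$. Since $\Delta^N$ is contractible, its homology class is $\ev_*[z]$.

\smallskip
{\it Step 3: cocycles with values in $B$.} Short exact sequences of profinite vector spaces split. So we can choose continuous linear maps $\mathsf p\colon k[[(Y_V)_i]]\to\hat H_i(Y_V)$ and $\mathsf s\colon k[[(Y_V)_i]]\to k[[(Y_V)_{i+1}]]$ such that $\mathsf pc=[c]$ for cycles and $\partial\mathsf sc=c$ for boundaries. Define equivariant maps $\eta,\lambda$ by induction on the degree, putting
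$$\eta c=\mathsf s(c-\eta\partial c),\qquad \lambda c=\mathsf p(c-\eta\partial c)$$
for chains $c$ supported on simplices with label $1$.

Suppose that $\lambda g_\theta$ vanishes in degrees less than $j$. Let $a$ be a simplex of $\tilde\Gamma$ of dimension $i\leq j$ and $c=g_\theta a$. We claim that $c-\eta\partial c$ is a cycle with the class $\lambda c$, and that it equals $\partial\eta c$ if $i<j$. Indeed, the claim in degree $i-1$ gives $\partial\eta\partial c=\partial c$, so we have a cycle. The rest follows from the definitions when $a$ has label $1$, and from equivariance in general. For a $(j+1)$-simplex $a$ we obtain $\lambda g_\theta\partial a=[\partial g_\theta a]=0$. Thus in degree $j$ the map $\lambda g_\theta$ is an equivariant cocycle on $\tilde\Gamma$ with values in $B$.

For a submodule $A$ let $\mathcal Z_A$ be the set of $z\in\mathcal Z$ such that, for all $u\in K_N$, the map $\lambda g_{\theta_z(u)}$ vanishes in degrees less than $j$ and takes values in $A$ in degree $j$. It is enough to impose these linear conditions for $u$ in a basis and for one lift of each simplex of $\Gamma$. Hence $A^\flat=\{\ev_*[z]: z\in\mathcal Z_A\}$ satisfies (1). For $z\in\mathcal Z_A$ denote the resulting cocycle by $\xi_z(u)$. By Step 2, for every $j$-face $F$
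\begin{equation}\label{eq_value}
\xi_z(u)(\tilde e|F)=u(F)\ev_*[z].
\end{equation}
In particular, $A^\flat\subseteq A$.

\smallskip
{\it Step 4: the product.} Let $z_t\in\mathcal Z_{A_t}$ and $\beta_t=\ev_*[z_t]$ for $1\leq t\leq s$. The cup product $\xi_{z_1}(u_1)\cup\dots\cup\xi_{z_s}(u_s)$, followed by the projection to $(A_1\otimes\dots\otimes A_s)_Q$, descends to a cocycle on $\Gamma$. It is linear in each $u_t$. Let $F$ be the face $\{0,\dots,sj\}$ and evaluate this cocycle on \eqref{eq_shape}.

It vanishes on $\partial h_F$, and by Steps 1 and 2 it vanishes on $\pi_F$. By the same steps, its value on $h_{d_iF}$ is zero as soon as one of the cocycles $u_t|d_iF$ is zero. So this value is a multilinear function $\Phi_i$ of their restrictions to $d_iF$. Using \eqref{eq_value} we get
\begin{equation}\label{eq_product}
(u_1\cup\dots\cup u_s)(F)\cdot\beta_1\otimes\dots\otimes\beta_s=\sum_i(-1)^i\Phi_i(u_1|d_iF,\dots,u_s|d_iF)
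\end{equation}
in the coinvariants, for all $u_t|F\in K_{sj}$.

By the Eilenberg--Zilber theorem, the Alexander--Whitney map is a quasi-isomorphism from the normalized complex of $K^{\otimes s}$ to $k$ placed in degree $sj$. In this degree it is $u_1\otimes\dots\otimes u_s\mapsto(u_1\cup\dots\cup u_s)(F)$. Therefore there is a tensor in $K_{sj}^{\otimes s}$ all of whose faces are zero and on which this functional equals $1$. Evaluating \eqref{eq_product} on it gives (2).
\end{proof}

\begin{Corollary}\label{cor_criterion}
Assume $(*)$, fix $j\geq 1$, and let $V$ run over a sequence with $m\to\infty$. Suppose that $b_i(V)\leq m^{o(1)}$ for $i<j$. Suppose also that $\codim D_j(S)\leq m^{o(1)}$ for any fixed $N,C$ and any closed sets $S\subseteq(Y_V)_N$ of simplices with label $1$ and of measure at least $m^{-C}$. Then $b_j(V)\leq m^{o(1)}$.
\end{Corollary}
\begin{proof}
Fix $n$ and apply Proposition \ref{prop_tensor} with $N=nj$. Lemma \ref{lem_coinv} applies with $\kappa=m^{o(1)}$ and gives $b_j(V)\leq m^{1/n+o(1)}$. The number $n$ is arbitrary.
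\end{proof}

\section{Homology carried by a set of positive measure}\label{s_dense}

In this section $(*)$ holds, and $S\subseteq(Y_V)_N$ is a closed set of simplices with label $1$ and of measure $\delta>0$.

\subsection{Spherical classes}

\begin{Lemma}\label{lem_spheres}
For $j\geq1$ the subspace $D_j(S)\cap\Hur_j(V)$ has codimension at most $2(j+1)^{N+1}\log_p(1/\delta)$ in $\Hur_j(V)$.
\end{Lemma}
\begin{proof}
Put $P=\Delta^j\times\Delta^N$, $P'=\partial\Delta^j\times\Delta^N$ and $U=\Hom(P',\GG_V)$. For $\gamma\in U$ choose $x,x'\colon P\to E$ with $x'|P'=\gamma\cdot x|P'$. The images in $Y_V$ of the restrictions of $x'$ and $x$ to $\Delta^j\times\{0\}$ are simplices with the same faces. Let $\phi(\gamma)\in\hat H_j(Y_V)$ be the class of their difference.

This class does not depend on the choice. Indeed, if $y,y'$ is another choice, take a homotopy $H$ from $x$ to $y$ in $E$, and extend $\gamma\cdot H|(P'\times\Delta^1)$ to a homotopy from $x'$ to $y'$. It follows that $\phi$ is a homomorphism. Every spherical class is the difference of two simplices of $Y_V$ with the same faces. Lifting them to $E$ and composing with the projection $P\to\Delta^j$ shows that ${\rm Im}\,\phi\supseteq\Hur_j(V)$.

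For $b\in\Hom(P',E)$ let $f(b)$ be the probability that a random extension of $b$ to $P$ is admissible. Averaging over $U$ is an orthogonal projection in $L^2$, so by Lemma \ref{lem_box}
$$\iint f(b)f(\gamma b)\,db\,d\gamma\geq\Bigl(\int f\Bigr)^2\geq\delta^{2(j+1)^{N+1}}.$$
Hence the set of $\gamma$ with $\int f(b)f(\gamma b)\,db>0$ has measure at least $\delta^{2(j+1)^{N+1}}$. For such $\gamma$ we can choose $x,x'$ admissible. Their difference is then a cycle of $\AA(S)$, and $\phi(\gamma)\in D_j(S)$. A subgroup that contains a measurable set of measure $\mu$ has index at most $1/\mu$. Apply this to $\phi^{-1}(D_j(S))$.
\end{proof}

\subsection{The second homology}

\begin{Lemma}\label{lem_two}
Put $\varepsilon=\frac12\delta^{4^{N+1}}$ and $r=\log_p(1/\varepsilon)$. Let $d$ be the maximum of $d(H)$ over the open subgroups $H\leq V$ of index at most $1/\varepsilon$. Then
$$A=\hat H_2(Y_V)/(\Hur_2(V)+D_2(S))$$
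has dimension at most $3(d+1)(r+1)$.
\end{Lemma}
\begin{proof}
By the Hopf sequence $A$ is a quotient of $\hat H_2(V)$. The projection to $A$ defines a central extension of pro-$p$ groups $A\to\tilde V\to V$, and we write $A$ multiplicatively. All vertices in the image of $\ev$ equal $1$. So the classes of edges give a $1$-cocycle $\AA(S)_1\to V$. The class of the extension vanishes on $D_2(S)$, and hence its pullback to $\AA(S)$ is zero in continuous cohomology. This means that the cocycle lifts to a continuous $1$-cocycle $t\colon\AA(S)_1\to\tilde V$.

Let $\Omega=\nu^{-1}(V)\subseteq E_N$. Choose a continuous map $\hat\nu\colon\Omega\to\tilde V$ that lifts $\nu$. The ends $x_0,x_1$ of an admissible map $x\colon\Delta^1\times\Delta^N\to E$ lie in $\Omega$, and we put
$$a(x)=\hat\nu(x_0)\,t(x)\,\hat\nu(x_1)^{-1}\in A .$$
For a complex character $\psi$ of $A$ let $T_\psi(\sigma,\sigma')$ be the conditional expectation, given $x_0=\sigma$ and $x_1=\sigma'$, of the function that equals $\psi(a(x))$ on admissible maps and $0$ on the others. We regard $T_\psi$ as an integral operator on $L^2(\Omega)$, for the measure restricted from $E_N$. Its kernel is bounded by $1$, so $\tr(T_\psi T_\psi^*)\leq1$.

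\smallskip
{\it Symmetry.} For $(\gamma,v)\in(\GG_V)_N\times_V\tilde V$ put $c(\sigma)=\hat\nu(\gamma\sigma)^{-1}v\,\hat\nu(\sigma)\in A$. The formula $((\gamma,v)f)(\gamma\sigma)=\psi(c(\sigma))^{-1}f(\sigma)$ defines a continuous unitary representation on $L^2(\Omega)$, in which $A$ acts by $\psi^{-1}$. Multiplication by $\gamma$, pulled back along $\Delta^1\times\Delta^N\to\Delta^N$, preserves the Haar measure and does not change the image of $x$ in $Y_V$. Moreover, $a(\gamma x)=a(x)c(x_0)^{-1}c(x_1)$. Therefore this representation commutes with $T_\psi$.

Now let $\gamma$ lie in the identity component of $\GG$. There is a map from $\Delta^1\times\Delta^N$ to this component whose ends are $\gamma$ and $1$. Multiplication by it preserves admissibility and $a(x)$. Hence $T_\psi(\gamma\sigma,\sigma')=T_\psi(\sigma,\sigma')$, and $(\gamma,1)$ acts trivially on the image of $T_\psi$. We conclude that each eigenspace of $T_\psi T_\psi^*$ with non-zero eigenvalue is a continuous representation of $\tilde V$ with the central character $\psi^{-1}$ on $A$.

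\smallskip
{\it A large eigenvalue.} Take a random map $x\colon\Delta^3\times\Delta^N\to E$, and let $x_{ij}$ be its restrictions over the edges of $\Delta^3$. By conditional independence, $\tr\bigl((T_\psi T_\psi^*)^2\bigr)$ is the expectation of
$$\psi\bigl(a(x_{02})\,a(x_{12})^{-1}a(x_{13})\,a(x_{03})^{-1}\bigr),$$
taken to be $0$ unless these four restrictions are admissible. The mean of this trace over all $\psi$ is the probability that they are admissible and the product equals $1$. This happens whenever $x$ is admissible, because $t$ is a cocycle. By Lemma \ref{lem_box} the mean is at least $2\varepsilon$.

The traces lie in $[0,1]$, so they are at least $\varepsilon$ for at least $\varepsilon|A|$ characters. For these $\psi$ the largest eigenvalue of $T_\psi T_\psi^*$ is at least $\varepsilon$, and its multiplicity is at most $1/\varepsilon$. Irreducible representations of finite $p$-groups are monomial. Hence $\psi$ extends to a continuous character of the preimage of an open subgroup $H\leq V$ of index at most $1/\varepsilon$.

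\smallskip
{\it The count.} There are at most $p^{d(r+1)}$ such subgroups $H$, since each is reached by at most $r$ steps of index $p$. The characters of $A$ embed in the continuous cohomology $H^2(V,k)$, and those that extend over $H$ map to zero in $H^2(H,\QQ/\ZZ)$. By the Lyndon--Hochschild--Serre spectral sequence, the restriction to a subgroup $H'$ of index $p$ has a kernel of dimension at most $1+d(H')$ in degree two. The kernel of $H^2(H,k)\to H^2(H,\QQ/\ZZ)$ is $\Hom(H,\QQ/\ZZ)/p$, of dimension at most $d$. Thus $\varepsilon|A|\leq p^{d(r+1)}\,p^{r(d+1)+d}$, which implies the assertion.
\end{proof}

\section{Good spaces}\label{s_good}

\subsection{Growth of Betti numbers}

\begin{Theorem}\label{th_growth}
Assume $(*)$. Then $b_1(V)\leq m^{o(1)}$ as $m\to\infty$. If $G$ has slow growth, then also $b_2(V)\leq m^{o(1)}$.
\end{Theorem}
\begin{proof}
We check the hypotheses of Corollary \ref{cor_criterion}, where $\delta\geq m^{-C}$. We have $b_0(V)=1$ and $\Hur_1(V)=\hat H_1(Y_V)$. So Lemma \ref{lem_spheres} gives $\codim D_1(S)=O(\log m)$, and the first assertion follows. In Lemma \ref{lem_two} we have $r=O(\log m)$, and the subgroups $H$ have index $m^{O(1)}$ in $G$. Slow growth gives $d\leq m^{o(1)}$. Together with Lemma \ref{lem_spheres} this shows that $\codim D_2(S)\leq m^{o(1)}$.
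\end{proof}

\subsection{Fundamental groups of finite rank}
Let $G$ be infinite of finite rank. Choose a uniform open normal subgroup $U$, of dimension $\dim G$, and put $V_a=U^{p^a}$. The group $V_a$ consists of $p^a$th powers and has index $m=|G:U|\,p^{a\dim G}$. Its continuous cohomology is an exterior algebra on $\dim G$ generators \cite{Lazard,DDMS}.

We also use the following standard fact. If the homotopy groups of the universal covering $\tilde Y$ are finitely generated over $\ZZ_p$, then $H_*(\tilde Y)=\hat H_*(\tilde Y)$ is finite in each degree. By induction on the Postnikov tower this reduces to $K(\ZZ/p,n)$ and $K(\ZZ_p,n)$. For the latter, both kinds of homology agree with that of $K(\ZZ,n)$.

\begin{Lemma}\label{lem_rank}
Let $G$ be as above and $j\geq 2$. Suppose that $\pi_i\hat X$ is finitely generated over $\ZZ_p$ for $2\leq i<j$. Then $b_i(V_a)$ for $i<j$ and $\codim\Hur_j(V_a)$ are bounded. If $\pi_j\hat X$ is finitely generated, then $b_j(V_a)$ is bounded. Otherwise $b_j(V_a)\geq p^a-O(1)$.
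\end{Lemma}
\begin{proof}
Let $P_a$ be the $(j-1)$st Postnikov section of $Y_{V_a}$. Its universal covering does not depend on $a$ and has finite continuous homology in each degree. By the Serre spectral sequence $\dim\hat H_i(P_a)$ is bounded in $a$ for each $i$. We have $\hat H_i(Y_{V_a})=\hat H_i(P_a)$ for $i<j$. With $M=\pi_j\hat X/p$ there is an exact sequence
$$\hat H_{j+1}(P_a)\to M_{V_a}\to\hat H_j(Y_{V_a})\to\hat H_j(P_a)\to0,$$
in which the coinvariants are continuous and the image of $M_{V_a}$ is $\Hur_j(V_a)$. Thus $b_j(V_a)=\dim M_{V_a}+O(1)$, and all assertions but the last follow.

Let $M$ be infinite and let $I$ be the augmentation ideal of $k[[U]]$. We have $v-1\in I^{p^a}$ for $v\in V_a$. By Nakayama's lemma the closures of $I^iM$ decrease strictly as long as they have finite codimension. Hence $\dim M_{V_a}\geq p^a$.
\end{proof}

\begin{Theorem}\label{th_rank}
Let $G$ have finite rank. Then $X$ is good if and only if $G$ is cohomologically discrete and all $\pi_n\hat X$, $n\geq2$, are finitely generated over $\ZZ_p$.
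\end{Theorem}
\begin{proof}
If $G$ is finite, then $\tilde Y$ has finite continuous homology in each degree, and the homotopy groups are finitely generated by the exact sequence above. Let $G$ be infinite and $X$ good. Suppose that the homotopy groups in degrees $2,\dots,j-1$ are finitely generated. Lemmas \ref{lem_rank} and \ref{lem_spheres} verify the hypotheses of Corollary \ref{cor_criterion} for the sequence $V_a$. So $b_j(V_a)\leq m^{o(1)}=p^{o(a)}$, and $\pi_j\hat X$ is finitely generated by Lemma \ref{lem_rank}.

It remains to consider the case when all these groups are finitely generated. The map $H_*(Y)\to\hat H_*(Y)$ is the limit of a morphism of spectral sequences
$$H_i(G,H_q(\tilde Y))\longrightarrow\hat H_i(G,\hat H_q(\tilde Y)).$$
The coefficients on the two sides are the same finite modules, and their composition factors are trivial. By Zeeman's comparison theorem for nilpotent actions \cite{HR}, the limit is an isomorphism if and only if $H_*(G)\to\hat H_*(G)$ is one. The groups $\hat H_i(G)$ are finite, so this means that $G$ is cohomologically discrete.
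\end{proof}

\begin{Corollary}\label{cor_congruence}
Let $X$ be a good finite complex with $G$ infinite of finite rank. Then $\chi(X)=0$ and $\dim G\leq\dim X$. In particular, for $p>2$ and $n\geq3$ the classifying space of ${\rm Ker}({\rm SL}_n(\ZZ)\to{\rm SL}_n(\ZZ/p))$ is bad.
\end{Corollary}
\begin{proof}
By Theorem \ref{th_rank} and Lemma \ref{lem_rank} the numbers $\chi(X_{V_a})=m\chi(X)$ are bounded, so $\chi(X)=0$. The space $\hat H_*(\tilde Y)=\varprojlim H_*(X_V)$ is finite, and $V_a$ acts on it trivially for large $a$. If $q$ is its top degree, the Serre spectral sequence gives $H_{q+\dim G}(X_{V_a})\neq0$.

For the congruence subgroup, $G$ is open in ${\rm SL}_n(\ZZ_p)$ \cite{BMS} and has dimension $n^2-1$. Its classifying space has a finite model of dimension $n(n+1)/2-1$ \cite{BS}.
\end{proof}

\subsection{Complexes of dimension two}

\begin{Theorem}\label{th_two}
Let $X$ be a finite $2$-complex. If $G$ is finite, $X$ is good. Let $G$ be infinite.
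\begin{enumerate}
\item If $X$ is good, then $\hat X$ is aspherical, ${\rm cd}\,G\leq2$ and $\chi(X)\geq0$.
\item If $\chi(X)\leq0$ or $G$ has slow growth, then $X$ is good if and only if $\chi(X)=0$ and $G$ is solvable of finite rank.
\end{enumerate}
\end{Theorem}
\begin{proof}
The finite case is contained in Theorem \ref{th_rank} and its proof. We use the identity
\begin{equation}\label{eq_euler}
b_2(V)=m\chi(X)+b_1(V)-1.
\end{equation}

(1) Theorem \ref{th_growth} and \eqref{eq_euler} give $\chi(X)\geq0$. Suppose that $\hat H_2(\tilde Y)=\varprojlim H_2(X_V)$ is not zero. By the Hurewicz theorem $\Hur_2(U)\neq0$ for some open normal subgroup $U$. Replacing $X,\GG$ by $X_U,\GG_U$, which preserves $(*)$, we can assume that some $2$-cell of $X$ occurs with a non-zero coefficient in a spherical class.

For any $V$ the coefficients of the lifts of this cell define a module map $B=H_2(X_V)\to k[Q]$. It sends a lift of our class to an element of non-zero augmentation, that is, to a unit. So it maps the submodule $\Hur_2(V)$ onto $k[Q]$. Apply Proposition \ref{prop_tensor} with $j=2$ and $N=4$. By its part (1), Lemma \ref{lem_spheres} and the bound on $b_1(V)$, the image of $B^\flat$ in $k[Q]$ has codimension at most $m^{o(1)}$. By its part (2), this image is isotropic for the invariant non-degenerate form $\sum_q f(q)f'(q)$. Hence its dimension is at most $m/2$, which is a contradiction for large $m$.

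Thus $\tilde Y$ has trivial reduced continuous homology and is contractible. The cellular chain complex of $X$ with coefficients in $k[[G]]$ is a free resolution of $k$ of length two, so ${\rm cd}\,G\leq2$.

(2) Let $X$ be good. Then $b_1(V),b_2(V)\leq m^{o(1)}$. For $b_2$ this follows from \eqref{eq_euler} if $\chi(X)\leq0$, and from Theorem \ref{th_growth} in the case of slow growth. Hence $\chi(X)=0$, and $G$ has finite rank by Lemma \ref{lem_gap}. By (1) we have $\dim G\leq2$. So the Lie algebra of $G$ is solvable, and therefore the pro-$p$ group $G$ is solvable.

Conversely, let $\chi(X)=0$ and let $G$ be solvable of finite rank. Then $b_1(V_a)$ is bounded, and by \eqref{eq_euler} all $b_j(V_a)$ are bounded. Lemma \ref{lem_rank} shows by induction that the higher homotopy groups of $\hat X$ are finitely generated. The group $G$ is poly-procyclic, and so it is cohomologically discrete \cite[\S2]{FKRS}. Now Theorem \ref{th_rank} applies.
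\end{proof}

\subsection{Manifolds and Poincar\'e duality groups}

\begin{Theorem}\label{th_manifold}
Let $X$ be a good closed orientable manifold of dimension $n\leq5$. Assume that $n\leq3$, or that $n=4$ and $\chi(X)\leq0$, or that $G$ has slow growth. Then $G$ has finite rank and all $\pi_i\hat X$, $i\geq2$, are finitely generated over $\ZZ_p$. A closed orientable $3$-manifold is good if and only if $G$ has finite rank and is cohomologically discrete.
\end{Theorem}
\begin{proof}
We can assume that $G$ is infinite. Poincar\'e duality gives $b_j(V)=b_{n-j}(V)$. For $n=4$ we also have $b_2(V)=m\chi(X)+2b_1(V)-2$. So in each case Theorem \ref{th_growth} bounds all Betti numbers by $m^{o(1)}$. By Lemma \ref{lem_gap} the rank of $G$ is finite, and Theorem \ref{th_rank} gives the rest of the first assertion.

If $n=3$ and $G$ has finite rank, then $b_1(V_a)=b_2(V_a)$ is bounded. The higher homotopy groups of $\hat X$ are finitely generated by Lemma \ref{lem_rank}, and the last assertion follows from Theorem \ref{th_rank}.
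\end{proof}

\begin{Corollary}\label{cor_groups}
Let $G$ be a finitely generated cohomologically discrete pro-$p$ group of slow growth. If ${\rm cd}\,G\leq2$, or if $G$ is a Poincar\'e duality group of dimension at most five, then $G$ is $p$-adic analytic.
\end{Corollary}
\begin{proof}
The constant simplicial group $G$ satisfies $(*)$. Hence the minimal resolution of $k$ over $k[[G]]$ is a bounded complex of finitely generated free modules. Theorem \ref{th_growth}, together with duality in the second case, bounds all $b_j(V)$ by $m^{o(1)}$. By Lemma \ref{lem_gap} the rank of $G$ is finite.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} C. Allday, V. Puppe, \emph{Cohomological methods in transformation groups}, Cambridge Univ. Press, 1993.
\bibitem{ABIM} L. L. Avramov, R.-O. Buchweitz, S. B. Iyengar, C. Miller, \emph{Homology of perfect complexes}, Adv. Math. 223 (2010), 1731--1781.
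\bibitem{BMS} H. Bass, J. Milnor, J.-P. Serre, \emph{Solution of the congruence subgroup problem for ${\rm SL}_n$ $(n\geq3)$ and ${\rm Sp}_{2n}$ $(n\geq2)$}, Publ. Math. IH\'ES 33 (1967), 59--137.
\bibitem{BS} A. Borel, J.-P. Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973), 436--491.
\bibitem{Bousfield92} A. K. Bousfield, \emph{On the $p$-adic completions of nonnilpotent spaces}, Trans. Amer. Math. Soc. 331 (1992), 335--359.
\bibitem{BK} A. K. Bousfield, D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.
\bibitem{Carlsson} G. Carlsson, \emph{On the homology of finite free $(\ZZ/2)^n$-complexes}, Invent. Math. 74 (1983), 139--147.
\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.
\bibitem{FKRS} G. A. Fern\'andez-Alcober, I. V. Kazachkov, V. N. Remeslennikov, P. Symonds, \emph{Comparison of the discrete and continuous cohomology groups of a pro-$p$ group}, arXiv:math/0701737.
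\bibitem{Golub} N. Golub, \emph{Wedges, rational completion and $\QQ$-bad spaces}, arXiv:2610.12255.
\bibitem{Gowers} W. T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. 17 (2008), 363--387.
\bibitem{HR} P. Hilton, J. Roitberg, \emph{On the Zeeman comparison theorem for the homology of quasi-nilpotent fibrations}, Quart. J. Math. 27 (1976), 433--444.
\bibitem{IIKM} V. Ionin, S. O. Ivanov, A. Kuzminskiy, R. Mikhailov, \emph{Pronilpotent completions of groups and concordance theory}, arXiv:2612.34007.
\bibitem{Ivanov} S. O. Ivanov, \emph{On Bousfield's problem for solvable groups of finite Pr\"ufer rank}, J. Algebra 501 (2018), 473--502.
\bibitem{IM18} S. O. Ivanov, R. Mikhailov, \emph{On discrete homology of a free pro-$p$-group}, Compos. Math. 154 (2018), 2195--2204.
\bibitem{IM19} S. O. Ivanov, R. Mikhailov, \emph{A finite $\QQ$-bad space}, Geom. Topol. 23 (2019), 1237--1249.
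\bibitem{Lackenby} M. Lackenby, \emph{New lower bounds on subgroup growth and homology growth}, Proc. London Math. Soc. 98 (2009), 271--297.
\bibitem{Lazard} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).
\bibitem{LS} A. Lubotzky, D. Segal, \emph{Subgroup growth}, Birkh\"auser, 2003.
\bibitem{Milnor} J. Milnor, \emph{On the homology of Lie groups made discrete}, Comment. Math. Helv. 58 (1983), 72--85.
\end{thebibliography}

\end{document}
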